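\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Boundary kernels and local asymptotics of spline estimators on the whole interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schwarz and Krivobokova gave one formula for the pointwise bias and variance of regression, penalized and smoothing splines. It holds away from the boundary, for equidistant data and for one spline degree per penalty order. We extend it to every point of the interval, to all degrees, and to non-equidistant designs and knots. The boundary kernel has finite rank and is found in closed form. As they conjectured, it moves continuously from the regression spline to the smoothing spline boundary kernel, and the boundary effect grows along the way: at a fixed bandwidth, each boundary layer caused by the penalty increases strictly in the norm of the fitting criterion. We also determine which tuning parameters give the optimal pointwise rate on the whole interval.
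\end{abstract}

\section{Introduction}

Suppose that we observe
\begin{equation}\label{model}
Y_i=f(x_i)+\epsilon_i\quad(i=1,\ldots,N),
\end{equation}
where $x_i\in[0,1]$ and the errors are uncorrelated, with mean zero and variance $\sigma^2>0$. A spline estimator of $f$ is a weighted average of the $Y_i$. Its local behaviour is usually studied by replacing the weights with a simpler function, the asymptotic equivalent kernel.

For smoothing splines this has been done in the interior and at the boundary; see Silverman (1984), Messer and Goldstein (1993), Nychka (1995) and Eggermont and LaRiccia (2006). Their boundary bias was analysed by Rice and Rosenblatt (1983). For regression splines, Huang and Studden (1993) found the cubic kernel on the real line, and Zhou et al.\ (1998) expressed the bias through the Bernoulli polynomials that appear in Barrow and Smith (1978). Cattaneo et al.\ (2020) retain a further term, the projection of the approximation error.

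Penalized splines of degree $p$, with $K$ knot intervals, a penalty of order $q$ and smoothing parameter $\lambda$, lie between these two classes. Their position is described by $k_q=\pi K\lambda^{1/(2q)}$. Claeskens et al.\ (2009) and Xiao (2019) obtained rates and local bias and variance for small and for large $k_q$. For difference penalties and $k_q\to\infty$ sufficiently fast, Li and Ruppert (2008), Wang et al.\ (2011) and Xiao et al.\ (2012) recovered the kernels of smoothing splines, including the boundary kernel.

The work closest to ours is Schwarz and Krivobokova (2016), who computed the kernel on the real line for every $k_q$. For $p=2q-1$, their Theorem~1 shows that it interpolates between the regression and smoothing spline kernels. Their Theorem~2 gives the bias and variance for equidistant knots and data, at points whose distance from the boundary is at least a multiple of $h\log(1/h)$, where $h$ is the bandwidth. They left the boundary open, and conjectured that the boundary kernel interpolates in the same way, so that boundary effects grow with $k_q$.

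In this article we derive the boundary kernel (Lemma~\ref{lem:bk}) and prove the two parts of the conjecture in a precise form (Theorems~\ref{thm:interp} and~\ref{thm:growth}). We then obtain the bias and variance uniformly over $[0,1]$ and over all values of $k_q$, for all $p\ge q$ and for general designs and knots (Theorem~\ref{thm:main}).

\section{Model and equivalent kernels}

Fix integers $1\le q\le p$. Let $\cS_N$ be the space of splines of degree $p$ and class $C^{p-1}$ with knots $0=\tau_0<\cdots<\tau_K=1$. The estimator $\widehat f$ solves
\begin{equation}\label{crit}
\min_{s\in\cS_N}\left[\frac1N\sum_{i=1}^N\{Y_i-s(x_i)\}^2+\lambda\int_0^1 s^{(q)}(t)^2dt\right],\qquad\lambda\ge0 .
\end{equation}
Write $\mu_N$ for the empirical measure of the design, and put
\[
a_N(F,G)=\int FG\,d\mu_N+\lambda\int_0^1F^{(q)}G^{(q)}dt .
\]
By the normal equations, $\widehat f(x)=N^{-1}\sum_iW_N(x,x_i)Y_i$, where the effective kernel $W_N$ is the reproducing kernel of $(\cS_N,a_N)$. That is, $W_N(x,\cdot)\in\cS_N$ and $a_N\{s,W_N(x,\cdot)\}=s(x)$ for all $s\in\cS_N$.

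The bandwidth will be of order $\eta=K^{-1}+\lambda^{1/(2q)}$. Let $g$ and $w$ be fixed positive continuous densities on $[0,1]$. Let $\Delta_N(r)$ be the supremum of $|\mu_N(J)-\int_Jg|$ over intervals $J\subset[0,1]$ of length at most $r$. We assume the following as $N\to\infty$.
\begin{itemize}
\item[(A1)] $\eta\to0$ and $\Delta_N(\eta)=o(\eta)$.
\item[(A2)] $\max_i|Kw(\tau_i)(\tau_{i+1}-\tau_i)-1|\to0$.
\end{itemize}
If the $x_i$ are equidistant, or are the quantiles of $g$, then (A1) says only that $\eta\to0$ and $N\eta\to\infty$. We do not require $K\le N$. A third condition is used only for the bias, and only when $p<2q-1$.
\begin{itemize}
\item[(A3)] $w\in C^q[0,1]$ and $\int_0^{\tau_i}w=i/K$. Moreover, $\Delta_N(1/K)=o(1/K)$ or $K^{-(p+1)}=o(\lambda)$.
\end{itemize}
Throughout, $c$ and $C$ denote positive constants that may change from line to line. We write $\{t\}$ for the fractional part of $t$, $\cB_m$ for the Bernoulli polynomial of degree $m$, and $H^q$ for the Sobolev space of order $q$.

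\section{Spline spaces on the half-line}

Let $I$ be $\R$ or $[0,\infty)$. For $\delta>0$, let $\cS_\delta(I)$ consist of the square integrable splines of degree $p$ on $I$ with knots at the multiples of $\delta$, and let $\cS_0(I)=H^q(I)$. For $\delta,\lambda\ge0$, not both zero, equip this space with
\[
a_I(F,G)=\int_I\left(FG+\lambda F^{(q)}G^{(q)}\right)dt .
\]
Denote its reproducing kernel by $\cW_{\delta,\lambda}$ if $I=\R$ and by $\cW^+_{\delta,\lambda}$ if $I=[0,\infty)$. Both satisfy the scaling relation
\begin{equation}\label{scale}
r\,\cW_{r\delta,r^{2q}\lambda}(rx,rt)=\cW_{\delta,\lambda}(x,t)\qquad(r>0).
\end{equation}
The kernel $\cW_{1/K,\lambda}$ is the one computed by Schwarz and Krivobokova (2016), up to a shift of the knots for even $p$. The boundary kernel is $\cW^b=\cW^+-\cW$. It can be recovered from $\cW$ without solving a boundary value problem.

\begin{lemma}\label{lem:bk}
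Let $n=p$ if $\delta>0$ and $n=q$ if $\delta=0$. Put $\psi_j(x)=\partial_t^j\cW(x,0)$ and $\psi=(\psi_0,\ldots,\psi_{n-1})^{\rm T}$. Let $\Gamma$ and $\Gamma_+$ be the $n\times n$ matrices with entries $a_\R(\psi_i,\psi_j)=\psi_j^{(i)}(0)$ and $a_{[0,\infty)}(\psi_i,\psi_j)$. Then
\[
\cW^b(x,t)=\psi(x)^{\rm T}\left(\Gamma_+^{-1}-\Gamma^{-1}\right)\psi(t)\qquad(x,t\ge0),
\]
and $\cW^b$ is positive semidefinite of rank $n$.
\end{lemma}

For $p=q=1$, symmetry gives $\Gamma_+=\Gamma/2$, so that $\cW^b(x,t)=\cW(x,0)\cW(t,0)/\cW(0,0)$.

\section{Asymptotic boundary kernels}

To compare estimators with different values $k$ of $k_q$ we use the bandwidth of Schwarz and Krivobokova (2016), $h^{-1}=\int_0^K\{1+\lambda(\pi y)^{2q}\}^{-1}dy$. In units of $h$, the knot spacing and the smoothing parameter become
\[
\delta_k=\int_0^1\frac{dy}{1+(ky)^{2q}},\qquad
\lambda_k=\gamma_k^{2q},\quad\mbox{where}\quad\gamma_k=\frac1\pi\int_0^k\frac{dy}{1+y^{2q}} .
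\]
These are continuous on $[0,\infty]$, with $\lambda_0=0$, $\delta_\infty=0$ and $\delta_k+\gamma_k\asymp1$. Let $\cK_k$, $\cK_k^+$ and $\cK_k^b$ be the kernels $\cW$, $\cW^+$ and $\cW^b$ with parameters $(\delta_k,\lambda_k)$. The boundary kernels of regression and smoothing splines are $\cK^b_{rs}=\cW^b_{1,0}$ and $\cK^b_{ss}=\cW^b_{0,1}$.

\begin{theorem}\label{thm:interp}
Let $1\le q\le p$ and $\nu=\min\{2q-1,2(p+1-q)\}$. The kernel $\cK^b_k(x,t)$ is continuous in $k\in[0,\infty]$ and satisfies $|\cK_k^b(x,t)|\le Ce^{-c(x+t)}$ uniformly in $k$. Uniformly in $x,t\ge0$,
\[
\begin{cases}
\delta_k\,\cK^b_k(\delta_kx,\delta_kt)=\cK^b_{rs}(x,t)+O(k^{2q}),&k<1,\\
\gamma_k\,\cK^b_k(\gamma_kx,\gamma_kt)=\cK^b_{ss}(x,t)+O(k^{-\nu}),&k\ge1 .
\end{cases}
\]
The corresponding expansions hold for $\cK_k$ and $\cK^+_k$, and for these two kernels neither exponent can be improved.
\end{theorem}

The penalty affects the bias near the boundary through the $q$ boundary layers
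\begin{equation}\label{layers}
b_m(z;k)=(-1)^{m-q}\lambda_k\,\partial_t^{2q-1-m}\cK^+_k(z,0)\qquad(m=q,\ldots,2q-1).
\end{equation}
Theorem~\ref{thm:main} will show that $b_m$ enters with the factor $h^mf^{(m)}(0)$. The next result describes how the layers depend on $k$ at a fixed bandwidth.

\begin{theorem}\label{thm:growth}
Let $q\le m\le2q-1$ and $j=2q-1-m$.

(i) For every $p\ge q$ and $1\le r\le\infty$, we have $\|b_m(\cdot;k)\|_{L_r}\asymp\min(k,1)^{2q}$ on $0\le k\le\infty$.

(ii) If $p\ge2q-1$, then both
\[
\left|\partial_z^jb_m(0;k)\right|\qquad\mbox{and}\qquad
\int_0^\infty\left[b_m(z;k)^2+\lambda_k\{\partial_z^qb_m(z;k)\}^2\right]dz
\]
increase strictly with $k$, from zero at $k=0$ to their smoothing spline values at $k=\infty$.

(iii) If $p\ge2q-1$ and $k>0$, then
\[
\int_0^\infty b_m(z;k)^2dz\ge\frac{(\gamma_k/\gamma_\infty)^{2m+1}}{1+k^{-2q}/4}\int_0^\infty b_m(z;\infty)^2dz .
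\]
\end{theorem}

The second quantity in (ii) is the squared norm associated with criterion (\ref{crit}). For $q=1$ the first is the leading bias at the end point itself.

One more layer is caused by the knots. For $k<\infty$ let
\[
b_*(z;k)=a_{[0,\infty)}\left[\cB_{p+1}(\{\cdot/\delta_k\}),\,\cK_k^+(z,\cdot)\right],
\]
where the form has parameter $\lambda_k$. We show in the Appendix that
\begin{equation}\label{layerdecay}
|b_m(z;k)|\le C\lambda_ke^{-cz},\qquad |b_*(z;k)|\le C(1+k^q)e^{-cz}.
\end{equation}

\section{Local asymptotics of spline estimators}

Let $u$ be the piecewise linear function with $u(\tau_i)=i$. At a point $x$ define the local type, bandwidth and scaled position by
\begin{equation}\label{local}
k=\pi Kw(x)\left\{\frac{\lambda}{g(x)}\right\}^{1/(2q)},\qquad h=\frac1{Kw(x)\delta_k},\qquad z=\delta_ku(x).
\end{equation}
Then $\lambda/g(x)=h^{2q}\lambda_k$, $h\asymp\eta$ and $z\asymp x/h$. In the equidistant case $k=k_q$, $u(x)=Kx$ and $z=x/h$. We state the result for $x\le1/2$; the other half follows on replacing $x$ by $1-x$.

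\begin{theorem}\label{thm:main}
Let $1\le q\le p$, and let (\ref{model}), (A1) and (A2) hold. Then $\widehat f$ is unique for large $N$. For some $c>0$, uniformly in $x\in[0,1/2]$ and $t\in[0,1]$,
\begin{align}
W_N(x,t)&=\frac1{g(x)h}\left[\cK^+_k\{z,\delta_ku(t)\}+o(1)e^{-c|x-t|/h}\right],\label{kernel}\\
{\rm var}\{\widehat f(x)\}&=\frac{\sigma^2}{Ng(x)h}\left\{\int_0^\infty\cK_k^+(z,y)^2dy+o(1)\right\},\label{var}
\end{align}
and the integral is bounded away from zero and infinity. Suppose also that $f\in C^{\max(2q,p+1)}[0,1]$, and that (A3) holds if $p<2q-1$. Then, uniformly in $x\in[0,1/2]$,
\begin{equation}\label{bias}
\begin{aligned}
E\{\widehat f(x)\}-f(x)={}&(-1)^{q+1}\lambda\frac{f^{(2q)}(x)}{g(x)}
-\frac{f^{(p+1)}(x)\left[\cB_{p+1}(\{u(x)\})-b_*(z;k)\right]}{(p+1)!\,\{Kw(x)\}^{p+1}}\\
&+\sum_{m=q}^{2q-1}h^mf^{(m)}(0)\,b_m(z;k)+o\{\rho_N(x)\},
\end{aligned}
\end{equation}
where
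\[
\rho_N(x)=\lambda+K^{-(p+1)}+\lambda e^{-cx/h}\sum_{m=q}^{2q-1}h^{m-2q}|f^{(m)}(0)| .
\]
\end{theorem}

Take $p=2q-1$, equidistant knots and data, and $x\ge Ch\log(1/h)$ with $C$ large. By (\ref{layerdecay}) and Theorem~\ref{thm:interp} all boundary terms are then negligible. What remains are the expansions in Theorem~2 of Schwarz and Krivobokova (2016), here without a H\"older condition on $f^{(2q)}$.

For $p=3$ and $q=2$, integration by parts gives $b_*(z;k)=\delta_k^2\,\partial_t\cK_k^+(z,0)/1260$. This does not vanish at $k=0$. Hence even for cubic regression splines the boundary changes the leading constant of the bias, although it does not change its order.

\begin{corollary}\label{cor}
Under the assumptions for (\ref{bias}), let $f^{(q)}(0)\ne0$ and $f^{(p+1)}\not\equiv0$. Then
\[
\sup_{0\le x\le1}E\{\widehat f(x)-f(x)\}^2\asymp\lambda^2\eta^{-2q}+K^{-2(p+1)}+(N\eta)^{-1}.
\]
This is $O\{N^{-2(p+1)/(2p+3)}\}$ if and only if $K\asymp N^{1/(2p+3)}$ and $\lambda=O\{K^{-(p+q+1)}\}$.
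\end{corollary}

\section{Choice of parameters}

Let $p=2q-1$. In the interior, every value of $k_q$ allows a mean squared error of order $N^{-4q/(4q+1)}$, and Schwarz and Krivobokova (2016) suggested fixing $k_q$ a little above one. On the whole interval the values of $k_q$ are no longer equivalent. By Corollary~\ref{cor}, the interior rate extends to the boundary only if $k_q=O(K^{-1/2})$. If $k_q$ stays bounded away from zero, the largest mean squared error is at least of order $N^{-2q/(2q+1)}$, whatever the bandwidth.

Theorem~\ref{thm:growth}(ii) supports their preference for a smaller $k_q$ at a given bandwidth. Part (iii) limits what can be gained at a given $\lambda$. In the equidistant case $h=\lambda^{1/(2q)}/\gamma_k$. So for $k_q\ge1$ the integral of $\{h^mb_m(x/h;k_q)\}^2$ is at least four fifths of its value for the smoothing spline with the same $\lambda$, for every $q$.

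\section{Discussion}

For non-equidistant data, Schwarz and Krivobokova (2016, \S7) proposed without proof an interior kernel with local type $k_qw(x)^{1-1/(2q)}$. This agrees with (\ref{local}) when $w=g$. Theorem~\ref{thm:main} shows that in general the two densities enter separately, and that their local bandwidth must be divided by $w(x)$.

Their conjecture does not specify how the boundary effect is to be measured. We have proved strict monotonicity for the two measures in Theorem~\ref{thm:growth}(ii), for every $q$. For the plain $L_r$ norms we have proved growth only up to constant factors, and we do not know whether they are strictly monotone. Nor do we know how far the smoothness of $w$ in (A3) can be reduced.

\appendix
\section*{Appendix. Technical details}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}

\subsection{Auxiliary results}

The rescaled finite problem and its limits are treated together. Fix $C_0\ge1$. A \emph{scheme} consists of a closed interval $I$, numbers $\delta,\lambda,\zeta\ge0$, a space $\cS$ and a measure $\mu$ on $I$ with the following properties.
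\begin{itemize}
\item $C_0^{-1}\le\delta+\lambda^{1/(2q)}\le C_0$.
\item If $\delta>0$, then $\cS$ consists of the square integrable splines of degree $p$ on knots whose spacings lie in $[\delta/C_0,C_0\delta]$, and finite end points of $I$ are knots. If $\delta=0$, then $\cS=H^q(I)$.
\item For a function $g$ with values in $[C_0^{-1},C_0]$, we have $|\mu(J)-\int_Jg|\le\zeta$ for all intervals $J\subset I$ of length at most one.
\end{itemize}
Put $a(F,G)=\int FG\,d\mu+\lambda\int F^{(q)}G^{(q)}dt$, and write $a_J$ for the same integrals over $J$.

We use a standard quasi-interpolant $Q$; see Schumaker (2007, Chs.~4 and~6) for background. The coefficient of a B-spline in $QF$ is defined as its coefficient in the best $L_2$ approximation of $F$ by a polynomial of degree $p$, taken on the first knot interval of its support that lies in $I$. Then $Q$ is local and reproduces splines. Since the mesh ratio is bounded, a B-spline coefficient is at most $C\delta^{-1/r}$ times the $L_r$ norm of the spline on any knot interval in the support. Taylor's formula and Markov's inequality therefore give
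\begin{equation}\label{Q}
\|(F-QF)^{(j)}\|_{L_r(T)}\le C\delta^{m-j}\|F^{(m)}\|_{L_r(T^*)}\qquad(0\le j\le m\le p+1).
\end{equation}
Here $T$ is a knot interval and $T^*$ is the union of the knot intervals at most $p$ steps from $T$. For $\delta=0$ let $Q$ be the identity.

The proof of the next lemma is a cut-off argument of the kind used for Galerkin methods (Nitsche and Schatz, 1974).

\begin{lemma}\label{lem:decay}
There are $c,C>0$, depending only on $p$, $q$ and $C_0$, with the following property. If $\zeta\le c$ and $|I|\ge C$, then $a$ is an inner product on $\cS$, and its reproducing kernel satisfies
\[
\|W(x,\cdot)\|_{H^q(I\cap[t,t+1])}+\max_{j<q}|\partial_t^jW(x,t)|\le Ce^{-c|x-t|}.
\]
\end{lemma}

\noindent{\sl Proof.}
Split $I$ at knots into consecutive disjoint blocks $J_i$ with lengths between $L$ and $3L$, where $L$ is a large constant. On a block $J$, integration by parts gives
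\begin{equation}\label{disc}
\left|\int_JFG\,(d\mu-g\,dt)\right|\le C\zeta\|F\|_{H^1(J)}\|G\|_{H^1(J)} .
\end{equation}
Either $\lambda$ or $\delta$ is bounded below. In the latter case Markov's inequality gives $\|s^{(q)}\|_{L_2(J)}\le C\|s\|_{L_2(J)}$. In both cases, for small $\zeta$, we get $a_J(s,s)\asymp\|s\|^2_{H^q(J)}$ for $s\in\cS$. Thus $a$ is equivalent to the $H^q$ inner product on $\cS$. For $v=W(x,\cdot)$ we have $a(v,v)=v(x)\le Ca(v,v)^{1/2}$, so $a(v,v)\le C$.

Let $\chi_i$ be a smooth step from $0$ to $1$ within the middle third of $J_i$, and put $v_i=Q(\chi_iv)$. This function vanishes up to and near the left end of $J_i$, and equals $v$ near and beyond the right end. By (\ref{Q}),
\begin{equation}\label{cut}
\|v_i\|_{H^q(J_i)}\le C\|v\|_{H^q(J_i)} .
\end{equation}
If $J_i$ lies to the right of $x$, then $a(v,v_i)=v_i(x)=0$. With $E_i=\sum_{l\ge i}a_{J_l}(v,v)$, this gives $E_{i+1}=-a_{J_i}(v,v_i)\le C(E_i-E_{i+1})$. Hence $E_i$ decays geometrically. The left side is treated in the same way, and Sobolev's inequality on each block gives the pointwise bounds. \hfill$\square$

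\medskip
By truncation, the reproducing property now extends to splines of polynomial growth. In particular, $\int W(x,\cdot)\,d\mu=1$.

\begin{lemma}\label{lem:conv}
Consider schemes indexed by $n$, with a common $C_0$ and with $0$ among the knots, if there are any. Suppose that either all $I_n$ start at $0$ and $I_n\to I=[0,\infty)$, or $I_n\to I=\R$. Suppose that $\zeta_n\to0$, $\lambda_n\to\lambda$ and $x_n\to x$, and that, uniformly on compact sets, $g_n\to1$ and the knot spacings tend to $\delta\ge0$. Let $W$ be $\cW^+_{\delta,\lambda}$ or $\cW_{\delta,\lambda}$, according to $I$.

Then $W_n(x_n,\cdot)\to W(x,\cdot)$ in $C^{q-1}$ on compact sets. If $F_n\to F$ in $H^q$ on compact sets and $\|F_n\|_{H^q(I_n\cap[t,t+1])}\le C(1+|t|)^C$, then
\[
a_n\{F_n,W_n(x_n,\cdot)\}\to a_I\{F,W(x,\cdot)\}.
\]
\end{lemma}

\noindent{\sl Proof.}
By Lemma~\ref{lem:decay}, every subsequence of $v_n=W_n(x_n,\cdot)$ has a further subsequence that converges on compact sets, weakly in $H^q$ and strongly in $C^{q-1}$, to an exponentially decaying $v$. If $\delta>0$, the knots and the polynomial pieces converge, so $v\in\cS_\delta(I)$. For $F_n$ as in the statement, $a_n(F_n,v_n)\to a_I(F,v)$. This follows from (\ref{disc}) on compact sets and from the exponential bound on the tails.

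It remains to show that $a_I(F,v)=F(x)$ for a set of $F$ with dense span in $\cS_\delta(I)$. If $\delta>0$, take for $F$ a B-spline and for $F_n$ the B-spline with the same index in the $n$th scheme. If $\delta=0$, take $F$ smooth with bounded support and $F_n=QF$. Since $q\le p$, in both cases $F_n\to F$ in $H^q$. Thus $a_n(F_n,v_n)=F_n(x_n)\to F(x)$. \hfill$\square$

\medskip
We can now prove (\ref{layerdecay}). The first bound is contained in Lemma~\ref{lem:decay}. For the second, note that the shifts of a cardinal B-spline sum to one, and those of its $q$th derivative sum to zero. The periodic function $\cB_{p+1}(\{\cdot/\delta_k\})$ has mean zero, so it is $a_{[0,\infty)}$-orthogonal to every B-spline supported in $[0,\infty)$. In the definition of $b_*$ we may therefore replace $v=\cK_k^+(z,\cdot)$ by $v-v_1$, where $v_1$ is the cut-off in the first block. By (\ref{cut}), $\|v-v_1\|_{H^q}\le Ce^{-cz}$. The Bernoulli function has $H^q$ norm at most $C\delta_k^{-q}\le C(1+k^q)$ on that block, and the bound follows.

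\subsection{Proof of Lemma \ref{lem:bk}}

Let $Z$ be the subspace of $\cS_\delta(\R)$ on which the $n$ independent functionals $s\mapsto s^{(j)}(0)$, $j<n$, vanish. Their representers $\psi_j$ form a basis of $Z^\perp$, so $\Gamma$ is positive definite. Multiplying an element of $Z$ by the indicator of a half-line gives another element of $Z$. Hence $Z$ is the orthogonal sum of subspaces $Z_-$ and $Z_+$ supported on the two half-lines. If $V$ is the reproducing kernel of $Z_+$, then
\[
\cW(x,t)=V(x,t)+\psi(x)^{\rm T}\Gamma^{-1}\psi(t)\qquad(x,t\ge0).
\]
In $\cS_\delta([0,\infty))$ the subspace $Z_+$ has codimension $n$. The restrictions of the $\psi_j$ are orthogonal to it. They are independent, because their derivatives at $0$ form the columns of $\Gamma$. Therefore
\[
\cW^+(x,t)=V(x,t)+\psi(x)^{\rm T}\Gamma_+^{-1}\psi(t).
\]
Subtraction gives the formula. The restrictions to $(-\infty,0]$ are also independent, so $\Gamma-\Gamma_+$ is positive definite, and hence so is $\Gamma_+^{-1}-\Gamma^{-1}$. \hfill$\square$

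\subsection{Proof of Theorem \ref{thm:interp}}

Continuity follows from Lemma~\ref{lem:conv}. By the preceding proof, $\cK_k^b(x,x)\le\cK_k^+(x,x)-V(x,x)$. The right side is the squared distance from $v=\cK^+_k(x,\cdot)$ to $Z_+$. The cut-off $v_1$ lies in $Z_+$, so this distance is at most $Ce^{-cx}$. Positive semidefiniteness then gives $|\cK^b_k(x,t)|\le Ce^{-c(x+t)}$.

It suffices to prove the expansions for $\cW$ and $\cW^+$, and we write $\cW$ for either. By (\ref{scale}), the two rescaled kernels are $\cW_{1,\theta}$ with $\theta=(k/\pi)^{2q}$, and $\cW_{\delta,1}$ with $\delta=\pi/k$. The reproducing properties give
\[
\cW_{1,0}(x,t)-\cW_{1,\theta}(x,t)=\theta\int_I\partial_y^q\cW_{1,0}(x,y)\,\partial_y^q\cW_{1,\theta}(t,y)\,dy .
\]
The integral is bounded by Lemma~\ref{lem:decay}, and at $x=t$ it has a positive limit as $\theta\to0$. This settles the case $k<1$, including sharpness.

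For $k\ge1$, the difference $D=\cW_{0,1}-\cW_{\delta,1}$ is the reproducing kernel of the orthogonal complement of $\cS_\delta(I)$ in $H^q(I)$. So $|D(x,t)|\le\sup_yD(y,y)$, and $D(x,x)$ is the squared distance from $G=\cW_{0,1}(x,\cdot)$ to $\cS_\delta(I)$. Away from $x$ we have $G^{(2q)}=(-1)^{q+1}G$. At an interior point $x$, $G$ is of class $C^{2q-2}$ and $G^{(2q-1)}$ has a jump of modulus one. By Lemma~\ref{lem:decay}, the derivatives of order at most $2q$ are therefore bounded by $Ce^{-c|x-t|}$ for $t\ne x$.

If $p<2q-1$, then (\ref{Q}) with $m=p+1$ gives $D(x,x)\le C\delta^{2(p+1-q)}$. If $p\ge2q-1$, use $m=2q-1$ on the boundedly many $T$ with $x\in T^*$, and $m=2q$ on the others. This gives $D(x,x)\le C\delta^{2q-1}$.

Conversely, $D(x,x)$ is at least the sum over $T$ of the squared $L_2(T)$ distances from $G^{(q)}$ to the polynomials of degree $p-q$. If $x$ is the midpoint of a knot interval, the jump makes that interval contribute at least $c\delta^{2q-1}$ for small $\delta$. For $x=0$, an interval on which $G^{(p+1)}\ne0$ contributes at least $c\delta^{2(p+1-q)}$. \hfill$\square$

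\subsection{Proof of Theorem \ref{thm:growth}}

Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L_2[0,\infty)$, and $a$ for $a_{[0,\infty)}$. The function $v=\partial_t^j\cW^+_{\delta,\lambda}(\cdot,0)$ represents the functional $s\mapsto s^{(j)}(0)$. At $(\delta_k,\lambda_k)$ we have $b_m=\pm\lambda_kv$.

The $L_r$ norm of $v$ is bounded uniformly in $k$ by Lemma~\ref{lem:decay}. If it tended to zero along a sequence $k\to k_0\in[0,\infty]$, Lemma~\ref{lem:conv} would give $v=0$ at $k_0$. This is impossible, since the functional is not zero. As $\lambda_k\asymp\min(k,1)^{2q}$, part (i) follows.

Now let $p\ge2q-1$. Take $\lambda=1$ and $\delta=\pi/k$, put $\varepsilon=k^{-2q}$, and let $G$ be the representer of the same functional in $H^q[0,\infty)$. Then $v$ is the $a$-orthogonal projection of $G$ onto $\cS_\delta=\cS_\delta([0,\infty))$. The main step is the inequality
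\begin{equation}\label{key}
\|v\|^2\ge\frac{\|G\|^2}{1+\varepsilon/4}.
\end{equation}

We first construct a spline close to $G$. The bound (\ref{wirt}) below is a dual form, on the half-line, of the sharp estimate of Sande et al.\ (2019, Theorem~1); we include a proof. Let $e_0$ be the error of the $L_2$ projection of $G^{(q)}$ onto the splines of degree $p-q$ with knots at the multiples of $\delta$. It decays exponentially. For degree zero this is obvious, and otherwise it follows from Lemma~\ref{lem:decay} with no penalty. So $e_0$ is orthogonal to all such splines of polynomial growth. Put $n=p+1-q\ge q$ and
\[
e_i(x)=\frac{(-1)^i}{(i-1)!}\int_x^\infty(t-x)^{i-1}e_0(t)\,dt\qquad(i=1,\ldots,n).
\]
Then $e_i'=e_{i-1}$. By orthogonality, $e_i(0)=0$ for $1\le i\le n$, and $e_n$ vanishes at all knots. Wirtinger's inequality on each knot interval gives $\|e_n\|\le(\delta/\pi)\|e_{n-1}\|$. For $1\le i<n$ we have $\|e_i\|^2=-\langle e_{i-1},e_{i+1}\rangle\le\|e_{i-1}\|\,\|e_{i+1}\|$. Downward induction yields $\|e_i\|\le(\delta/\pi)\|e_{i-1}\|$ for all $1\le i\le n$. Hence $\varphi=e_q$ satisfies
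\begin{equation}\label{wirt}
G-\varphi\in\cS_\delta,\qquad\varphi^{(j)}(0)=0,\qquad\|\varphi\|^2\le\varepsilon\|e_0\|^2 .
\end{equation}

Now $0=\varphi^{(j)}(0)=a(G,\varphi)=\langle G,\varphi\rangle+\|e_0\|^2$. So (\ref{wirt}) gives $\|\varphi\|^2\le-\varepsilon\langle G,\varphi\rangle$, which is the same as
\begin{equation}\label{ball}
\|\varphi+\varepsilon G/2\|\le\varepsilon\|G\|/2 .
\end{equation}
The function $y=v-G$ is $a$-orthogonal to $y+\varphi\in\cS_\delta$, and $\varphi^{(q)}=e_0$ is orthogonal to $(y+\varphi)^{(q)}$. Thus
\[
0=a(y,y+\varphi)=\|y\|^2+\langle y,\varphi\rangle+\|(y+\varphi)^{(q)}\|^2 .
\]
Together with (\ref{ball}), this gives $\|y\|^2\le-\langle y,\varphi\rangle\le(\varepsilon/2)(\langle y,G\rangle+\|y\|\,\|G\|)$. Therefore
\[
\|v\|^2=\|G\|^2+2\langle y,G\rangle+\|y\|^2\ge\|G\|^2-2\|y\|\,\|G\|+(1+4/\varepsilon)\|y\|^2 .
\]
Minimizing over $\|y\|$ proves (\ref{key}). By (\ref{scale}), the same inequality holds for the representers with parameters $(\delta_k,\lambda_k)$ and $(0,\lambda_k)$. For $\delta=0$, scaling also shows that $\lambda^2\|v\|^2$ is proportional to $\lambda^{(2m+1)/(2q)}$. This proves (iii).

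For (ii), put $M(\delta,\lambda)=v^{(j)}(0)=a(v,v)$ and $\Theta=\lambda M$. The two quantities in (ii) equal $\Theta(\delta_k,\lambda_k)$ and $\lambda_k\Theta(\delta_k,\lambda_k)$. Since $\lambda_k$ increases, it suffices to treat the first. The identity $M(\delta,\lambda)-M(\delta,\lambda')=(\lambda'-\lambda)\langle v_\lambda^{(q)},v_{\lambda'}^{(q)}\rangle$ gives $\partial_\lambda M=-\|v^{(q)}\|^2$. Hence
\begin{equation}\label{logder}
\frac{\partial\log\Theta}{\partial\log\lambda}=\frac{\|v\|^2}{a(v,v)},
\end{equation}
and this ratio is invariant under scaling. With $\alpha=1-(2j+1)/(2q)>0$, relation (\ref{scale}) gives $\Theta(r\delta,r^{2q}\lambda)=r^{2q\alpha}\Theta(\delta,\lambda)$. For $\delta=0$, (\ref{logder}) therefore reads $\|G\|^2=\alpha\,a(G,G)$. Since $a(v,v)\le a(G,G)$, inequality (\ref{key}) implies
\[
\frac{\|v\|^2}{a(v,v)}\ge\frac{\alpha}{1+\varepsilon/4}.
\]
Moreover, for $0<k<\infty$ we have $\delta_k<1$, so
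\[
\frac{d\log\delta_k}{d\log k}=\frac1{(1+k^{2q})\delta_k}-1>-\frac1{1+\varepsilon}.
\]
Differentiating $\Theta(\delta_k,\lambda_k)=\delta_k^{2q\alpha}\,\Theta\{1,(k/\pi)^{2q}\}$, we obtain
\[
\frac{d\log\Theta(\delta_k,\lambda_k)}{d\log k}>2q\alpha\left(\frac1{1+\varepsilon/4}-\frac1{1+\varepsilon}\right)>0 .
\]
As $k\to0$, $M$ stays bounded and $\lambda_k\to0$. As $k\to\infty$, the projection $v$ tends to $G$ in $H^q$ by (\ref{Q}). This gives the two limits. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:main}}

Uniformity follows if every sequence $x=x_N\in[0,1/2]$ has a subsequence along which the assertions hold. We may thus assume that $x$ converges, and that $k$ and $z$ converge in $[0,\infty]$. Write $W=W_N(x,\cdot)$ and $d=p+1$.

\medskip\noindent{\sl Step 1. Kernel and variance.}
Let $\tau=0$ if $z$ stays bounded. Otherwise let $\tau$ be the last knot not exceeding $x$. Substitute $t=\tau+hy$ and divide $\mu_N$ by $g(x)h$. By (A1) and (A2) this produces a scheme with $\zeta\to0$, density $g(\tau+hy)/g(x)$ and smoothing parameter $\lambda_k$. Its knot spacings are $\delta_k\{1+o(1)\}$ on compact sets. Lemma~\ref{lem:decay} shows that $\widehat f$ is unique, and the kernel of the scheme is $g(x)hW_N$.

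As a second scheme take the one defining $\cK^+_k$, with the origin moved to the knot $\delta_ku(\tau)$. Both sequences of schemes satisfy Lemma~\ref{lem:conv}, with the same limit. Also $\delta_k\{u(t)-u(\tau)\}-(t-\tau)/h\to0$ when $(t-\tau)/h$ is bounded. Hence the two kernels, and their derivatives of order $j<q$, differ by $o(1)$ when $|x-t|/h$ is bounded. Both are bounded by $Ce^{-c|x-t|/h}$ everywhere. Halving $c$ gives (\ref{kernel}) and
\begin{equation}\label{jets}
g(x)h^{1+j}W^{(j)}(0)=\partial_t^j\cK_k^+(z,0)+o(1)e^{-cx/h}\qquad(j<q).
\end{equation}
The variance is $\sigma^2N^{-1}\int W^2d\mu_N$, so (\ref{var}) follows from the same convergence and (\ref{disc}). The integral in (\ref{var}) is of exact order one, because $\cK_k^+(z,\cdot)$ integrates to one and decays exponentially away from $z$.

\medskip\noindent{\sl Step 2. Bias from the penalty.}
Put $\Lambda(F)=a_N(F,W)-F(x)$, a functional that vanishes on $\cS_N$. The bias equals $\Lambda(f)-\lambda\int_0^1f^{(q)}W^{(q)}$. Integration by parts gives
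\[
-\lambda\int_0^1f^{(q)}W^{(q)}=(-1)^{q+1}\lambda\int_0^1f^{(2q)}W-\lambda\sum_{m=q}^{2q-1}(-1)^{m-q}\left[f^{(m)}W^{(2q-1-m)}\right]_0^1 .
\]
By Step~1 the integral on the right is $f^{(2q)}(x)/g(x)+o(1)$, and the terms at $1$ are $o(\lambda)$. By (\ref{jets}) and (\ref{layers}), the terms at $0$ give the sum in (\ref{bias}), up to $o(\rho_N)$. It remains to prove that
\begin{equation}\label{Lambda}
\Lambda(f)=\frac{f^{(d)}(x)}{d!\,\{Kw(x)\}^d}\left[b_*(z;k)-\cB_d(\{u(x)\})\right]+o(\rho_N).
\end{equation}

\medskip\noindent{\sl Step 3. Bounded $k$.}
Here $h\asymp1/K$. Subtract from $f$ its Taylor polynomial of degree $p$ at $x$, divide by $h^d$, and apply Lemma~\ref{lem:conv} to both schemes. This gives
\[
h^{-d}\Lambda(f)=\frac{f^{(d)}(x)}{d!}\,a_{[0,\infty)}\{(\cdot-z)^d,\cK_k^+(z,\cdot)\}+o(1).
\]
The function $(y-z)^d-\delta_k^d\cB_d(\{y/\delta_k\})$ is a spline of degree $p$ in $y$, so $\cK^+_k$ reproduces it. The form on the right therefore equals $\delta_k^d[b_*(z;k)-\cB_d(\{u(x)\})]$, and (\ref{Lambda}) follows.

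\medskip\noindent{\sl Step 4. $k\to\infty$ and $p\ge2q-1$.}
Now $\lambda\asymp h^{2q}$ and $k\asymp Kh$. By (\ref{Q}) and Lemma~\ref{lem:decay},
\[
\Lambda(f)=\Lambda(f-Qf)=O(K^{-d}+\lambda K^{q-d}h^{-q})=O(K^{-d}k^q).
\]
By (\ref{layerdecay}), the main term of (\ref{Lambda}) obeys the same bound. Since $d\ge2q$, both are $O(\lambda k^{-q})=o(\lambda)$.

\medskip\noindent{\sl Step 5. $k\to\infty$ and $p<2q-1$.}
Put $\delta=1/K=o(h)$ and $A=h^{2q}+\sum_{m=q}^{2q-1}h^m|f^{(m)}(0)|$, so that $Ae^{-cx/h}=O(\rho_N)$. Extend $f$ and $w$ beyond $[0,1]$ with the same smoothness. Taylor's formula gives
\begin{equation}\label{taylor}
|f^{(m)}(t)|\le Ch^{-m}A\,(1+|t|/h)^q\qquad(q\le m\le2q).
\end{equation}
Since $q<d<2q$, the term containing $b_*$ in (\ref{Lambda}) is $O(k^{q-d}Ae^{-cx/h})=o(\rho_N)$.

Let $\Psi\in C^{q+1}$ be the inverse of $t\mapsto\int_0^tw$, and continue the knots beyond $[0,1]$ by $\tau_i=\Psi(i\delta)$. Let $R=f-Qf$, with $Q$ taken on the extended knots. Then
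\begin{equation}\label{split}
\Lambda(f)=\left\{\int RW\,d\mu_N-R(x)\right\}+\lambda\int_0^1R^{(q)}W^{(q)} .
\end{equation}

For integer knots and $f(t)=t^d$, the function $R-\cB_d(\{\cdot\})$ is a spline of degree $p$ and period one, hence a constant $\beta$. The operator $Q$ is affine invariant and depends continuously on the knots. So, in general and uniformly in $t$,
\[
R(t)=\frac{f^{(d)}(t)}{d!\,\{Kw(t)\}^d}\left[\cB_d(\{u(t)\})+\beta\right]+o(\delta^d).
\]
Since $\int W\,d\mu_N=1$ and $W$ concentrates at $x$, the constant $\beta$ cancels in the braces of (\ref{split}). They equal
\[
\frac{f^{(d)}(x)}{d!\,\{Kw(x)\}^d}\left[\int\cB_d(\{u\})\,W\,d\mu_N-\cB_d(\{u(x)\})\right]+o(\delta^d).
\]
The integral is bounded, so it is negligible if $\delta^d=o(\lambda)$. Otherwise (A3) gives $\Delta_N(\delta)=o(\delta)$, and then $\int_T\cB_d(\{u\})\,d\mu_N=o(\delta)$ uniformly over knot intervals $T$. The integral is then at most $o(\delta)\sum_T\sup_T|W|+C\delta\int|W'|=o(1)$ in modulus.

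It remains to show that the last term of (\ref{split}) is $o(\rho_N)$. We sum by parts $q$ times. For $0\le l\le q$, let $M_{i,l}$ be the B-spline of degree $p-l$ with knots $\tau_i,\ldots,\tau_{i+d-l}$ and unit integral, and let $\omega_{i,l}=(\tau_{i+d-l}-\tau_i)/(d-l)$. On $[0,1]$ the differentiation formula for B-splines reads
\[
W^{(l)}=\sum_{i=l-p}^{K-1}c_{i,l}\,\omega_{i,l}M_{i,l},\qquad c_{i,l}\,\omega_{i,l}=c_{i,l-1}-c_{i-1,l-1}.
\]
Lemma~\ref{lem:decay} and the bound on B-spline coefficients give
\begin{equation}\label{coef}
|c_{i,l}|\le Ch^{-1-l}e^{-c|x-\tau_i|/h}\quad(l<q),\qquad
|c_{i,q}|\le C\delta^{-1/2}h^{-q-1/2}e^{-c|x-\tau_i|/h}.
\end{equation}
Define
\[
\Phi_0(i)=\int_\R R^{(q)}M_{i,q},\qquad\Phi_{l+1}(i)=\frac{\Phi_l(i)-\Phi_l(i+1)}{\omega_{i,q-l-1}}\quad(0\le l<q).
\]
We claim that, uniformly in $i$,
\begin{equation}\label{Phi}
|\Phi_l(i)|\le C\sum_{m=q+1}^{2q}\delta^{\max(1,\,m-q-l)}|f^{(m)}(\tau_i)|+o(\delta^{q-l})\qquad(0\le l\le q).
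\end{equation}

Indeed, $\Phi_l(i)$ is linear in $f$, and by (\ref{Q}) it is bounded by $C\delta^{-l}\sup|f^{(q)}|$, the supremum being over $|t-\tau_i|\le C\delta$. Replacing $f$ by its Taylor polynomial $P$ of degree $2q$ at $\tau_i$ therefore costs $o(\delta^{q-l})$. For $P$, affine invariance and the reproduction of polynomials of degree $p$ give
\[
\Phi_0(i')=\sum_{m=d}^{2q}\delta^{m-q}P^{(m)}\{\Psi(y)\}\,U_m(y)\qquad\mbox{at }y=i'\delta .
\]
Here $U_m$ is a fixed rational function of finitely many normalized knots $\{\Psi(y+j\delta)-\Psi(y)\}/\delta$, regular as long as these are distinct. The normalized knots are uniformly separated, and as functions of $y$ they are bounded in $C^q$. So the $U_m$ and the factors $\delta/\omega_{i',l}$ are bounded in $C^q$ as functions of $y$. Each step from $\Phi_l$ to $\Phi_{l+1}$ is a difference quotient in $y$, followed by multiplication by such a factor. Hence
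\[
|\Phi_l(i)|\le C\sum_{m=d}^{2q}\sum_{j=0}^l\delta^{m-q}\sup_{|t-\tau_i|\le C\delta}|P^{(m+j)}(t)| .
\]
Since $d\ge q+1$, this implies (\ref{Phi}).

By (\ref{Phi}), $\Phi_l(i)=o(1)$ uniformly. For bounded $i$, (\ref{Phi}), (\ref{taylor}) and $\delta=o(h)$ also give
\begin{equation}\label{Phi0}
\Phi_l(i)=o(h^{-q-l}A).
\end{equation}
Put $S_l=\sum_{i=q-l-p}^{K-1}c_{i,q-l}\,\omega_{i,q-l}\Phi_l(i)$. The integral $\int_0^1R^{(q)}W^{(q)}$ differs from $S_0$ only through the boundedly many B-splines that cross $0$ or $1$. Near $0$ we have $|R^{(q)}|\le C\delta h^{-q-1}A$, by (\ref{Q}) and (\ref{taylor}). After multiplication by $\lambda$, the B-splines crossing $0$ thus contribute $O\{(\delta/h)^{3/2}Ae^{-cx/h}\}=o(\rho_N)$, by (\ref{coef}). Summation by parts gives, with $i_0=q-l-p-1$,
\[
S_l=S_{l+1}-c_{i_0,q-l-1}\Phi_l(i_0)+c_{K-1,q-l-1}\Phi_l(K)\qquad(0\le l<q).
\]
By (\ref{coef}) and (\ref{Phi0}), $\lambda$ times the middle term is $o(Ae^{-cx/h})$. All contributions from the right end are $O(h^{-q}e^{-c/h})=o(1)$. Finally, $S_q=o(1)$ because $\sum_i\omega_{i,0}|c_{i,0}|\le C$. So the last term of (\ref{split}) is $o(\rho_N)$, which proves (\ref{Lambda}). \hfill$\square$

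\subsection{Proof of Corollary \ref{cor}}

The variance is of exact order $(N\eta)^{-1}$ at every point. Let $B$ be the supremum of the absolute bias. For $k\ge1$ we have $K^{-(p+1)}k^q\asymp K^{q-p-1}\lambda^{1/2}=o(\lambda\eta^{-q})$. So (\ref{bias}) and (\ref{layerdecay}) give $B\le C\{\lambda\eta^{-q}+K^{-(p+1)}\}$.

For the lower bound, pass to a subsequence along which the local type at $0$ converges to $k_0$. Choose $z_0$ with $\partial_t^{q-1}\cK^+_{k_0}(z_0,0)\ne0$, and points $x$ with $z\to z_0$. At these points, Lemma~\ref{lem:conv} and the term $m=q$ of (\ref{bias}) give $B\ge c\lambda\eta^{-q}-CK^{-(p+1)}$. Next take an interior point at which $f^{(p+1)}\ne0$. The oscillation of the Bernoulli term over the knot interval containing it gives $B\ge cK^{-(p+1)}-o(\lambda)$. Together these yield $B\asymp\lambda\eta^{-q}+K^{-(p+1)}$.

The stated conditions clearly give the stated rate. Conversely, that rate forces $K^{-1}\le CN^{-1/(2p+3)}\le C\eta$ and $\lambda\le C\eta^{p+q+1}=o(\eta^{2q})$. Hence $\eta\sim1/K$, and the conditions follow. \hfill$\square$

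\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Barrow, D. L. and Smith, P. W. (1978). Asymptotic properties of best $L_2[0,1]$ approximation by splines with variable knots. \emph{Quart. Appl. Math.} 36, 293--304.
\item Cattaneo, M. D., Farrell, M. H. and Feng, Y. (2020). Large sample properties of partitioning-based series estimators. \emph{Ann. Statist.} 48, 1718--1741.
\item Claeskens, G., Krivobokova, T. and Opsomer, J. D. (2009). Asymptotic properties of penalized spline estimators. \emph{Biometrika} 96, 529--544.
\item Eggermont, P. P. B. and LaRiccia, V. N. (2006). Equivalent kernels for smoothing splines. \emph{J. Integral Equations Appl.} 18, 197--225.
\item Huang, S.-Y. and Studden, W. J. (1993). An equivalent kernel method for least squares spline regression. \emph{Statist. Decisions}, Suppl. 3, 179--201.
\item Li, Y. and Ruppert, D. (2008). On the asymptotics of penalized splines. \emph{Biometrika} 95, 415--436.
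\item Messer, K. and Goldstein, L. (1993). A new class of kernels for nonparametric curve estimation. \emph{Ann. Statist.} 21, 179--195.
\item Nitsche, J. A. and Schatz, A. H. (1974). Interior estimates for Ritz--Galerkin methods. \emph{Math. Comp.} 28, 937--958.
\item Nychka, D. (1995). Splines as local smoothers. \emph{Ann. Statist.} 23, 1175--1197.
\item Rice, J. and Rosenblatt, M. (1983). Smoothing splines: regression, derivatives and deconvolution. \emph{Ann. Statist.} 11, 141--156.
\item Sande, E., Manni, C. and Speleers, H. (2019). Sharp error estimates for spline approximation: explicit constants, $n$-widths, and eigenfunction convergence. \emph{Math. Models Methods Appl. Sci.} 29, 1175--1205.
\item Schumaker, L. L. (2007). \emph{Spline Functions: Basic Theory}, 3rd edn. Cambridge University Press.
\item Schwarz, K. and Krivobokova, T. (2016). A unified framework for spline estimators. \emph{Biometrika} 103, 121--131. arXiv:1602.06318.
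\item Silverman, B. W. (1984). Spline smoothing: the equivalent variable kernel method. \emph{Ann. Statist.} 12, 898--916.
\item Wang, X., Shen, J. and Ruppert, D. (2011). On the asymptotics of penalized spline smoothing. \emph{Electron. J. Statist.} 5, 1--17.
\item Xiao, L. (2019). Asymptotic theory of penalized splines. \emph{Electron. J. Statist.} 13, 747--794.
\item Xiao, L., Li, Y., Apanasovich, T. V. and Ruppert, D. (2012). Local asymptotics of P-splines. arXiv:1201.0708.
\item Zhou, S., Shen, X. and Wolfe, D. A. (1998). Local asymptotics for regression splines and confidence regions. \emph{Ann. Statist.} 26, 1760--1782.
\end{list}

\end{document}
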